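\documentclass[a4paper,12pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title{Second law, timing jitter and the optimal autonomous information machine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An autonomous machine coupled to two baths, a weight and a tape of bits can work as an engine, a refrigerator or an eraser, and it can pass the Carnot limit. The standard models, which touch one bit at a time, stay a finite distance from the generalized second law. We find the limit for all one-bit Markov machines, with any finite number of states and any time independent rates that preserve thermal equilibrium. If the tape moves periodically, every performance strictly allowed by the generalized second law is realized by an explicit demon with broken time reversal symmetry. If the interaction times have a small relative standard deviation $s$, the least entropy production per bit is $(2\pi^2+o(1))s^2$. This constant is the same for every fixed change of the bit statistics in which both bit values keep positive probability.
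\end{abstract}

\maketitle

\section{Introduction}

The second law tells us what no machine can do, but not whether a machine of a given kind can do everything else. Carnot settled this for heat engines by describing a reversible cycle. The demons of Maxwell and Szilard \cite{max71,szi29} raise the same question for information. Landauer's principle \cite{lan61} saves the second law by charging the demon for the entropy of its memory. The resulting bound can be reached if an outside agent changes the Hamiltonian slowly and at the right moments.

Mandal and Jarzynski removed that agent \cite{man12}. Their demon has fixed transition rates, and a tape presents it with one bit after another. Rana and Jayannavar coupled such a demon to two baths and a weight \cite{ran16a,ran16b}. They found numerically that it can be an engine, a refrigerator, an eraser or any two of these, and that it can exceed the Carnot efficiency. Its total entropy production was positive throughout their phase diagram.

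We ask how much of this entropy production is unavoidable when the demon may be designed freely. The answer depends on the regularity of the tape. With exact timing none of it is unavoidable. With slightly irregular timing the demon has to stay in step with the tape, and we find the exact leading cost of doing so. Sections \ref{sec:law} to \ref{sec:shift} prepare the tools. Section \ref{sec:machine} reviews the best earlier results and then states and proves ours. We put $k_B=1$ and write $\la\cdot\ra$ for an average.

\section{The second law without detailed balance}
\label{sec:law}

Consider a system with finitely many states $z$, coupled to a weight and to baths $i=h,c$ at temperatures $T_h>T_c$. Bath $i$ causes the jump $z\to z'$ at a constant rate $k_i(z\to z')$ and receives the heat $Q_i(z\to z')$. The weight supplies the energy needed to balance the first law. We require, for every $i$ and $z$,
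\begin{equation}
\sum_{z'}k_i(z'\to z)\,e^{-Q_i(z'\to z)/T_i}=\sum_{z'}k_i(z\to z').
\label{gibbs}
\end{equation}
This says that each bath leaves its own Boltzmann measure for the system and the weight invariant. It is the type of assumption used for general Markov engines in \cite{shi16}.

Local detailed balance is the special case in which Eq.~(\ref{gibbs}) holds term by term. The general case describes a system with a conserved quantity $v=\pm$ that is odd under time reversal, such as the sign of a static magnetic field \cite{spi12,lee13}. To see this, use the rates $k_i$ for $v=+$, and the rates $\bar k_i(z\to z')=k_i(z'\to z)e^{-Q_i(z'\to z)/T_i}$ for $v=-$. Each jump and its time reverse then have the Boltzmann ratio, and Eq.~(\ref{gibbs}) says that the escape rates are even in $v$.

Let $L$ be the generator of the master equation. The entropy production rate in a distribution $P$ is
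\begin{equation}
\sigma(P)=\sum_{i,z,z'}P(z')k_i(z'\to z)\left[\ln\frac{P(z')}{P(z)}+\frac{Q_i(z'\to z)}{T_i}\right]\ge0.
\label{sigma}
\end{equation}
The inequality follows from $\ln x\ge1-1/x$ and Eq.~(\ref{gibbs}). Let $\cH$ be the Shannon entropy, and let $R_t=e^{tL}R_0$. The entropy produced up to time $t$ is
\begin{equation}
e(t)=\cH(R_t)-\cH(R_0)+\Phi_t(R_0).
\label{et}
\end{equation}
Here $\Phi_t(P)$ is the mean entropy given to the baths during a time $t$, starting from $P$. It is linear in $P$. By Eq.~(\ref{sigma}), $e(t)$ is nonnegative and nondecreasing for every $R_0$.

\section{Relative entropy and information about time}
\label{sec:info}

Write $D(P\|P')=\sum P\ln(P/P')$ and $\|P-P'\|=\sum|P-P'|$. Neither quantity increases under a stochastic map. We use Pinsker's inequality $D(P\|P')\ge\|P-P'\|^2/2$ \cite{cov06}. We also use the Donsker--Varadhan inequality, valid for bounded $F$,
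\begin{equation}
D(P\|P')\ge\la F\ra_P-\ln\la e^F\ra_{P'}.
\label{dv}
\end{equation}

Suppose that the system is observed at an independent random time $\theta\ge0$. The mutual information between $\theta$ and the observed state is
\begin{equation}
\chi(\theta)=\cH(\la R_\theta\ra)-\la\cH(R_\theta)\ra=\min_P\la D(R_\theta\|P)\ra.
\label{chi}
\end{equation}
Apply the second law for a duration $u\ge0$ to the initial distribution $\la R_\theta\ra$. Since $\Phi_u$ is linear,
\[
0\le\cH(\la R_{\theta+u}\ra)-\cH(\la R_\theta\ra)+\la\Phi_u(R_\theta)\ra.
\]
Eliminating $\Phi_u$ with Eq.~(\ref{et}) gives
\begin{equation}
\chi(\theta)\le\chi(\theta+u)+\la e(\theta+u)-e(\theta)\ra.
\label{loss}
\end{equation}
Thus information about time can be lost only by producing entropy. This is an instance of the known dependence of dissipation on the initial distribution \cite{kol17}.

\section{An inequality for random sequences}
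\label{sec:seq}

The constant $2\pi^2$ in our lower bound comes from the following statement. Call a function $F\ge0$ homogeneous if $F(cV)=cF(V)$ for all $c\ge0$. Fix $0<\alpha_0<1<\alpha_1$ and $K\ge0$, and put $\gamma=\max(\alpha_0,1/\alpha_1)<1$.

\emph{Suppose that for every $n\ge2$ there are nonnegative random variables $Z_0,\dots,Z_n$ such that}
\begin{itemize}
\item[(a)] $\la Z_k\ra=1$ \emph{and} $\la(\sqrt{Z_{k+1}}-\sqrt{Z_k})^2\ra\le K/(2n^2)$;
\item[(b)] $Z_n\in\{\alpha_0Z_0,\alpha_1Z_0\}$ \emph{almost surely};
\item[(c)] $\la F(Z_0,\dots,Z_{n-1})\ra=\la F(Z_1,\dots,Z_n)\ra$ \emph{for all continuous homogeneous $F$}.
\end{itemize}
\emph{Then $K\ge2\pi^2$.}

The idea is that a slowly varying sequence can switch between the two ratios in (b) only where it nearly vanishes. By (b) again, it must then nearly vanish once in every $n$ steps.

We first lengthen the sequence, in the manner of the extension of stationary processes \cite{par64}. Property (c) is an equality of two finite measures on a simplex, so it holds for all measurable homogeneous $F$. Put $U=(Z_0,\dots,Z_{n-1})$, and let $|U|$ be the sum of its entries. Weight the probability by $|U|/n$. Under this weighting, let $\mathcal K(U/|U|,\cdot)$ be the conditional law of $Z_n/|U|$ given $U/|U|$. For $k=1,2,\dots$ put $V=(Z_k,\dots,Z_{k+n-1})$, draw $Y$ from $\mathcal K(V/|V|,\cdot)$, and set $Z_{k+n}=|V|Y$. If $V=0$, set $Z_{k+n}=0$.

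For homogeneous $F$, the conditional mean of $F(Z_k,\dots,Z_{k+n})$ given $V$ is a homogeneous function $\bar F(V)$ that does not depend on $k$. Induction on $k$ and (c) give
\[
\la\bar F(V)\ra=\la\bar F(Z_1,\dots,Z_n)\ra=\la\bar F(U)\ra=\la F(Z_0,\dots,Z_n)\ra.
\]
The last step uses the fact that $U=0$ forces $Z_n=0$, by (b). Hence all blocks of length $n+1$ have the same homogeneous averages. In particular (a) holds for every $k$. Taking $F=\min_b|Z_n-\alpha_bZ_0|$ shows that $\psi_k=\sqrt{Z_k}$ satisfies
\[
\psi_{k+n}=\beta_k\psi_k,\qquad\beta_k\in\{\sqrt{\alpha_0},\sqrt{\alpha_1}\}.
\]

Now fix $N\ge1$ and consider $0\le k\le3Nn$. Define
\[
\mathcal M=\sum_{k=Nn}^{2Nn-1}\psi_k^2,\qquad
\cE=\sum_{k=0}^{3Nn-1}(\psi_{k+1}-\psi_k)^2,\qquad
\cE_1=\sum_{k=(N-1)n}^{(2N+1)n-1}(\psi_{k+1}-\psi_k)^2.
\]
By (a), $\la\mathcal M\ra=Nn$, $\la\cE\ra\le3NK/(2n)$ and $\la\cE_1\ra\le(N+2)K/(2n)$. There are two cases.

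In the first case, all $\beta_k$ with $k\le(3N-1)n$ are equal. Then $Z_k\le\gamma^N(Z_{k-Nn}+Z_{k+Nn})$ for each term of $\mathcal M$. This case contributes at most $2\gamma^NNn$ to $\la\mathcal M\ra$.

In the second case, $\beta_j\ne\beta_{j+1}$ for some $j<(3N-1)n$. The identity
\[
\psi_{j+n+1}-\psi_{j+n}=\beta_{j+1}(\psi_{j+1}-\psi_j)+(\beta_{j+1}-\beta_j)\psi_j
\]
bounds $\psi_j$ by a constant times $\sqrt\cE$. Hence $\psi_k\le C_N\sqrt\cE$ at all points $k\equiv j\pmod n$ of the range, with $C_N$ independent of $n$. The sequence $\tilde\psi=\max(\psi-C_N\sqrt\cE,0)$ vanishes at these points, and its increments are no larger in size than those of $\psi$. Between two successive such points, the lowest eigenvalue of the discrete Laplacian gives
\[
\sum(\tilde\psi_{k+1}-\tilde\psi_k)^2\ge4\sin^2\!\left(\frac{\pi}{2n}\right)\sum\tilde\psi_k^2.
\]
Summing over the intervals that cover the range of $\mathcal M$, we get
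\[
\sqrt{\mathcal M}\le\frac{\sqrt{\cE_1}}{2\sin(\pi/2n)}+C_N\sqrt{Nn\,\cE}.
\]

Combine the two cases by Minkowski's inequality and divide by $\sqrt{Nn}$. For $N$ large enough that $2\gamma^N<1$, the result is
\[
\sqrt{1-2\gamma^N}\le\frac{\sqrt{(1+2/N)K/2}}{2n\sin(\pi/2n)}+C_N\sqrt{\frac{3NK}{2n}}.
\]
Letting $n\to\infty$ and then $N\to\infty$ proves $K\ge2\pi^2$.

\section{Entropy of a small random shift}
\label{sec:shift}

For the matching construction we use the density of least Fisher information on an interval \cite{hub74}. Fix $0<\eta<1/2$, put $\lambda=1-2\eta$, and let
\begin{equation}
g(y)=\frac2\lambda\sin^2\frac{\pi(y-\eta)}{\lambda}\quad\text{for }\eta\le y\le1-\eta,
\label{g}
\end{equation}
with $g=0$ elsewhere. Then $\int g'^2/g=4\pi^2/\lambda^2$. Let $Y$ have density $g$. Let $\xi$ be independent of $Y$, with mean zero, variance one and a fourth moment that stays bounded as $s\to0$.

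We need a form of de Bruijn's identity \cite{cov06} that allows $g$ to vanish. The mutual information between $\xi$ and $Y+s\xi$ is $\int\Ent X_y\,dy$, where $X_y=g(y-s\xi)$ and
\[
\Ent X=\la X\ln X\ra-\la X\ra\ln\la X\ra=\inf_{c>0}\la X\ln(X/c)-X+c\ra.
\]
Where $g(y)>0$, the choice $c=g(y)$ and a Taylor expansion give
\[
\Ent X_y\le s^2g'(y)^2/[2g(y)]+O(s^3).
\]
At a distance $d>0$ from the support of $g$ we have $\la X_y\ra=O(s^4/d^4)$. There $\Ent X_y\le\la X_y\ra\ln(\max g/\la X_y\ra)=O(s^3/d^3)$. Finally, $\sqrt g$ is Lipschitz, so the choice $c=g(y)+s^2$ gives $\Ent X_y\le\la(X_y-c)^2\ra/c=O(s^2)$ uniformly in $y$.

The last two estimates give an integrable bound on $s^{-2}\Ent X_y$. Fatou's lemma then yields
\begin{equation}
I(\xi;Y+s\xi)\le\frac{2\pi^2s^2}{\lambda^2}+o(s^2).
\label{debruijn}
\end{equation}

\section{The Optimal Autonomous Machine: Engine, Refrigerator And Eraser}
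\label{sec:machine}

Let $p$ and $p'$ be the distributions of an incoming and an outgoing bit, and let $\Delta S_{tot}$ be the entropy production per bit. The machines of \cite{man12,man13,ran16a,ran16b} satisfy $\Delta S_{tot}\ge0$, and more is now known. Shiraishi and Saito proved that $e(t)\ge D(R_0\|R_t)$ for time independent rates with detailed balance \cite{shi19}. For a tape machine this gives
\begin{equation}
\Delta S_{tot}\ge D(p\|p'),
\label{barrier}
\end{equation}
by Eq.~(\ref{balance}) below and data processing. Chen, Chen and Ma obtained Eq.~(\ref{barrier}) for the refrigerator of \cite{man13} in Ref.~\cite{che26}. It also applies to the machine of Rana and Jayannavar, whose six states form a chain and so obey detailed balance with effective energies. For ratchets with detailed balance in discrete time, Boyd, Mandal and Crutchfield found a ceiling on the work from independent bits that lies below the Landauer value \cite{boy17}.

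The known ways to approach reversibility add further resources. One can vary the coupling in step with the tape \cite{hor13,sto19}, or supply an ideal clock in a prepared state \cite{mal15}. Merhav recently reached the reversible limit with cascades of many ratchets \cite{mer26}. It is also known that variables odd under time reversal can lower the cost of computation \cite{ray20,boy21}. Tapes with Poisson timing were treated in \cite{bar14,tri26}, and timing errors in quantum control in \cite{xue23}.

Here we keep a single finite demon, one bit at a time, constant rates and no prepared initial state. We relax only detailed balance, to Eq.~(\ref{gibbs}). To our knowledge the optimum over this class has not been found before, either for a periodic tape or in the presence of jitter.

\subsection{The Model}

The joint state is $z=(x,b)$, where $x$ is one of finitely many demon states and $b\in\{0,1\}$ is the interacting bit. The rates are arbitrary subject to Eq.~(\ref{gibbs}). The bits carry no energy. After a time $\tau$, the bit is replaced by an independent one with distribution $p$. The demon receives no other signal of the replacement.

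The interaction times are positive, identically distributed, and independent of each other and of the machine. In units of their mean,
\begin{equation}
\tau=1+s\xi,\qquad\la\xi\ra=0,\qquad\la\xi^2\ra=1.
\end{equation}
The periodic tape of \cite{ran16b} is the case $s=0$. When we let $s\to0$, we assume that $\xi$ has a density which converges in $L^1$, and that $\la\xi^4\ra$ stays bounded. This includes any fixed bounded $\xi$ with a density, and also gamma distributed times.

In a steady state each interval starts in $R_0=\mu\otimes p$ and ends in $\la R_\tau\ra$, whose marginals are $\mu$ and $p'$. Let $Q_h$ and $Q_c$ be the mean heats given to the baths per bit. The work done on the machine is $W=Q_h+Q_c$. As in \cite{ran16b},
\begin{equation}
\Delta S_{tot}=\Delta S+\Delta S_B,\qquad\Delta S=\cH(p')-\cH(p),\qquad\Delta S_B=\frac{Q_h}{T_h}+\frac{Q_c}{T_c}.
\end{equation}
Since $\la D(R_\tau\|\mu\otimes p')\ra=\cH(\mu)+\cH(p')-\la\cH(R_\tau)\ra$, Eq.~(\ref{et}) gives the exact balance
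\begin{equation}
\Delta S_{tot}=\big\la e(\tau)+D(R_\tau\|\mu\otimes p')\big\ra.
\label{balance}
\end{equation}

Let $\Sigma(p,p')$ be the infimum of $\Delta S_{tot}$ over all machines and steady states that turn $p$ into $p'$. The machine may depend on $p$, $p'$ and the law of $\tau$.

\medskip
\noindent\textbf{Main result.} \emph{Let $p\ne p'$ have positive entries. For a periodic tape $\Sigma(p,p')=0$. As the jitter $s$ tends to zero,}
\begin{equation}
\Sigma(p,p')=2\pi^2s^2+o(s^2).
\label{main}
\end{equation}

In the proof we put $\alpha_b=p'_b/p_b$, and we name the bit values so that $\alpha_0<1<\alpha_1$.

\subsection{The ring demon}
\label{sec:ring}

Let $\rho$ be a continuous positive probability density on a circle of length $\ell$, and put $\hat\rho(y)=\la\rho(y-\tau)\ra$. Assume that
\begin{equation}
\alpha_0\rho<\hat\rho<\alpha_1\rho\quad\text{everywhere}.
\label{range}
\end{equation}
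We first build a machine from any such $\rho$, and then choose $\rho$ well.

\emph{The machine.} Place $M$ equally spaced sites on the circle and put $\Gamma=M/\ell$. Let $u$ be the distribution on the sites that is proportional to $\rho$. Let $\hat u$ be the distribution after hopping forward at rate $\Gamma$ for the time $\tau$. As $M\to\infty$, the distance covered tends to $\tau$ in probability, so $\Gamma u\to\rho$ and $\Gamma\hat u\to\hat\rho$ uniformly. For large $M$, Eq.~(\ref{range}) shows that
\[
\mu_0=\frac{\alpha_1u-\hat u}{p_0(\alpha_1-\alpha_0)},\qquad
\mu_1=\frac{\hat u-\alpha_0u}{p_1(\alpha_1-\alpha_0)}
\]
are positive. Each sums to one, because $p_0\alpha_0+p_1\alpha_1=1$. They satisfy
\begin{equation}
p_0\mu_0+p_1\mu_1=u,\qquad p'_0\mu_0+p'_1\mu_1=\hat u.
\label{mix}
\end{equation}

The demon consists of two pointers on the ring, $x=(y_0,y_1)$. Put $\mu=\mu_0\otimes\mu_1$. The bit selects one pointer, and we call $y_b$ the position of the joint state $z=(y_0,y_1,b)$. The number $\zeta=\la e^{-\Gamma\tau}\ra$ tends to zero as $M\to\infty$. Take $M$ so large that $\zeta<\alpha_0$, and define
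\begin{equation}
\omega(z)=\frac{\mu(x)\,(p'_b-\zeta p_b)}{\hat u(y_b)-\zeta u(y_b)}>0.
\end{equation}
By Eq.~(\ref{mix}), $\omega$ sums to one over the states with any given position. The machine has the jump $z\to z'$ whenever the position of $z'$ is one site ahead of that of $z$, with
\begin{equation}
k_c(z\to z')=\Gamma\omega(z'),\qquad Q_c(z\to z')=T_c\ln\frac{\omega(z')}{\omega(z)}.
\label{rates}
\end{equation}
All demon states have the same energy, so this heat comes from the weight. The hot bath is not used. Both sides of Eq.~(\ref{gibbs}) equal $\Gamma$, so the machine is admissible.

Start an interval in $\mu\otimes p$. The position has distribution $u$ and hops forward at rate $\Gamma$. With probability $\zeta$ there is no jump. Otherwise the final state, given its position, has distribution $\omega$. Therefore
\[
\la R_\tau(z)\ra=\zeta\mu(x)p_b+[\hat u(y_b)-\zeta u(y_b)]\,\omega(z)=\mu(x)p'_b.
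\]
Thus $\mu$ is an exact steady state and the output is exactly $p'$. The jump process is irreducible, so this steady state is reached from every initial state. Each outgoing bit is independent of the demon, and hence of all later bits. The output tape therefore contains no correlations.

The heats in Eq.~(\ref{rates}) telescope along a trajectory, so
\begin{align*}
\Delta S_B&=\sum_z\mu(x)(p'_b-p_b)\ln\omega(z)\\
&=\sum_b(p'_b-p_b)\ln(p'_b-\zeta p_b)+\sum_y(u-\hat u)\ln(\hat u-\zeta u).
\end{align*}
Add $\Delta S$ and let $M\to\infty$. With $h(\rho)=-\int\rho\ln\rho$, we obtain
\begin{align}
\Sigma(p,p')&\le D(p\|p')+\int(\rho-\hat\rho)\ln\hat\rho\label{cost1}\\
&=\big[h(\hat\rho)-h(\rho)\big]+\big[D(p\|p')-D(\rho\|\hat\rho)\big].\label{cost2}
\end{align}

\emph{The density.} We take a train of peaks, one period apart, whose heights first rise and then fall geometrically. Let $m$ be a large integer and $\ell=2m+2$. Choose weights $w_0,\dots,w_{2m}$ with sum one such that
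\[
w_{j-1}=\alpha_0w_j\quad(1\le j\le m),\qquad w_{j-1}=\alpha_1w_j\quad(m<j\le2m).
\]
Then $w_0,w_{2m}\le\gamma^m$, with $\gamma$ as in Sec.~\ref{sec:seq}. Let $g_j$ be the density of $Y+\tau_1+\dots+\tau_j$ modulo $\ell$. Here $Y$ has the density (\ref{g}), and the $\tau_i$ are independent copies of $\tau$. With $\epsilon=\gamma^{m/2}$, take
\begin{equation}
\rho=\frac{\epsilon+\sum_{j=0}^{2m}w_jg_j}{1+\epsilon\ell},\qquad\text{so that}\qquad
\hat\rho=\frac{\epsilon+\sum_{j=0}^{2m}w_jg_{j+1}}{1+\epsilon\ell}.
\label{train}
\end{equation}
For $1\le j\le2m$, the coefficient of $g_j$ in $\hat\rho$ is $\alpha_0$ or $\alpha_1$ times its coefficient in $\rho$. The two unmatched terms, $w_0g_0$ and $w_{2m}g_{2m+1}$, are at most $\gamma^m\max g=o(\epsilon)$. Hence Eq.~(\ref{range}) holds for large $m$.

The first bracket in Eq.~(\ref{cost2}) is $I(\tau;Y_\rho+\tau)$, where $Y_\rho$ has density $\rho$. Now $Y_\rho$ is the sum, modulo $\ell$, of $Y$ and an independent variable. By data processing, this bracket is at most $I(\xi;Y+s\xi)$.

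For the second bracket, put $\alpha(y)=\alpha_0$ on $[0,m+1)$ and $\alpha(y)=\alpha_1$ on the rest of the circle. By the fourth moment bound, the mass of $g_j$ outside $[j,j+1)$ is $O(m^2s^4)$. Therefore
\[
\delta:=\int|\hat\rho-\alpha\rho|=O(m\epsilon+m^2s^4).
\]
It follows that $\int\hat\rho/\alpha=1+O(\delta)$ and $\int\alpha\rho=1+O(\delta)$. The latter relation forces the mass of $\rho$ on $[0,m+1)$ to be $p_0+O(\delta)$. Equation (\ref{dv}) with $F=-\ln\alpha$ now gives $D(\rho\|\hat\rho)\ge D(p\|p')-O(\delta)$. So the second bracket is at most $O(\delta)$.

For $s=0$ the first bracket vanishes, and letting $m\to\infty$ gives $\Sigma(p,p')=0$. For $s\to0$, choose $m=\lceil\ln^2s\rceil$, so that $\delta=o(s^2)$. Equation (\ref{debruijn}), followed by $\eta\to0$, gives
\begin{equation}
\limsup_{s\to0}\Sigma(p,p')/s^2\le2\pi^2.
\label{upper}
\end{equation}

\subsection{The bound for every demon}
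\label{sec:converse}

Take any sequence of machines with $s\to0$, outputs $p'_s\to p'$, and $\Delta S_{tot}\le Ks^2$. Their sizes and rates may grow without limit. We show that $K\ge2\pi^2$. By Eq.~(\ref{balance}),
\begin{equation}
\big\la e(\tau)+D(R_\tau\|R_{out})\big\ra\le Ks^2,\qquad R_0=\mu\otimes p,\qquad R_{out}=\mu\otimes p'_s.
\label{budget}
\end{equation}
This is the only consequence of the steady state that we use.

We may assume that $|\xi|\le A$ for a constant $A$. Indeed, the quantity averaged in Eq.~(\ref{budget}) is nonnegative. We can therefore condition on $|\xi|\le A_0$, rescale time so that the mean is again one, and standardize $\xi$ again. By the fourth moment bound, this multiplies $K$ by at most $1+O(A_0^{-2})$ for small $s$. The new densities still converge in $L^1$, and $A_0$ can be sent to infinity at the end.

\emph{i) The state changes little in a time of order $s$.} Let $f$ be the density of $\tau$. By the $L^1$ convergence, there is a $c>0$ such that $\int\min[f(t),f(t+u)]\,dt\ge1/2$ for all $0\le u\le cs$ and all small $s$. Integrate
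\[
\|R_t-R_{out}\|+\|R_{t+u}-R_{out}\|+e(t+u)
\]
against this minimum. By Pinsker's inequality and Eq.~(\ref{budget}), the integral is $O(s)$. So there is a $t$ with $\|R_t-R_{t+u}\|+e(t+u)=O(s)$.

Let $\theta$ equal $0$ or $u$ with equal probability. The inequality $\ln x\le x-1$ gives $\chi(\theta+t)\le\|R_t-R_{t+u}\|$. Pinsker's inequality and Eq.~(\ref{loss}) then give
\[
\tfrac18\|R_0-R_u\|^2\le\chi(\theta)\le\chi(\theta+t)+e(t+u)=O(s).
\]
The evolution contracts this norm. By the triangle inequality, for every fixed $C$,
\begin{equation}
\sup_{t,t'\ge0,\ |t-t'|\le Cs}\|R_t-R_{t'}\|\to0.
\label{slow}
\end{equation}
Put $t_*=1-As$, so that always $t_*\le\tau\le t_*+2As$. Equations (\ref{budget}) and (\ref{slow}) imply
\begin{equation}
e(t_*)\to0,\qquad\|R_{t_*}-\mu\otimes p'\|\to0.
\label{end}
\end{equation}

\emph{ii) A speed limit holds throughout the interval.} For $As\le t\le1$, Eqs.~(\ref{loss}), (\ref{chi}) and (\ref{budget}) give
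\[
\chi(t+s\xi)\le\chi(\tau)+\la e(\tau)\ra\le Ks^2.
\]
Let $\varphi(z)$ be bounded independently of $s$, and write $\varphi\cdot P=\sum_z\varphi(z)P(z)$. Apply Eq.~(\ref{dv}), with $F=s\xi\varphi(z)$, to the joint law of $(\xi,z)$ and the product of its marginals. The result is
\begin{equation}
Ks^2\ge s\,\varphi\cdot\la\xi R_{t+s\xi}\ra-\frac{s^2}{2}\,\varphi^2\cdot\la R_{t+s\xi}\ra-O(s^3).
\label{test}
\end{equation}

The function $\kappa(v)=\la\xi\,\mathbf 1_{\xi>v}\ra$ is a probability density on $[-A,A]$, known as the zero bias transform \cite{gol97}. Put $\tilde R_t=\int\kappa(v)R_{t+sv}\,dv$. Integration by parts gives $\la\xi R_{t+s\xi}\ra=s\,\partial_t\tilde R_t$. With Eq.~(\ref{slow}), Eq.~(\ref{test}) becomes
\begin{equation}
\varphi\cdot\partial_t\tilde R_t\le K+\tfrac12\varphi^2\cdot\tilde R_t+o(1).
\label{test2}
\end{equation}
The error is uniform in $t$ and in all $\varphi$ with a given bound.

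To integrate this inequality we use the Hamilton--Jacobi form of the Hellinger distance \cite{lie18}. Take $[a,a+d]\subset[As,1]$, with $d$ bounded away from zero. Fix $0<\varepsilon<1$. Let $w(z)$ be $\sqrt{R_{a+d}(z)/R_a(z)}$ clipped to $[\varepsilon,1/\varepsilon]$, with $w=1$ if both probabilities vanish. The function
\[
\varphi_t=\frac{2(w-1)}{d+(t-a)(w-1)}
\]
is bounded by $2/(d\varepsilon)$ and solves $\partial_t\varphi_t=-\varphi_t^2/2$. By Eq.~(\ref{test2}), $\partial_t(\varphi_t\cdot\tilde R_t)\le K+o(1)$. Integrating and using Eq.~(\ref{slow}), we get
\[
2-\sum_z\left(wR_a+\frac{R_{a+d}}{w}\right)\le\frac{Kd^2}{2}+o(1).
\]
Each term of the sum is at most $2\sqrt{R_aR_{a+d}}+\varepsilon(R_a+R_{a+d})$. Since $\varepsilon$ is arbitrary,
\begin{equation}
\sum_z\left(\sqrt{R_{a+d}}-\sqrt{R_a}\right)^2\le\frac{Kd^2}{2}+o(1).
\label{speed}
\end{equation}
By Eq.~(\ref{slow}) this also holds for $a=0$.

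\emph{iii) Passage to the limit.} Fix $n\ge2$ and put $t_k=kt_*/n$. Draw $z$ from $\bar R=(n+1)^{-1}\sum_{k=0}^nR_{t_k}$, and form the vector with entries $R_{t_k}(z)/\bar R(z)$. It lies in a compact simplex that does not depend on the machine. Along a subsequence it converges in law to a vector $(Z_0,\dots,Z_n)$. For every continuous homogeneous $F$,
\[
\la F(Z_0,\dots,Z_n)\ra=\lim\sum_zF\big(R_{t_0}(z),\dots,R_{t_n}(z)\big).
\]
We check the three properties of Sec.~\ref{sec:seq}. Property (a) follows from normalization and Eq.~(\ref{speed}). For (b), take $F=\min_b|Z_n-\alpha_bZ_0|$. The sum above is then at most $\|R_{t_*}-\mu\otimes p'\|$, which tends to zero by Eq.~(\ref{end}).

For (c), let $J$ be uniform on $\{0,\dots,n-1\}$. Draw $z$ from $R_{t_J}$, and let it evolve for a further time $t_1$ to $z'$. Let $\Pi$ and $\Pi'$ be the conditional distributions of $J$ given $z$ and given $z'$. Since $J\to z\to z'$ is a Markov chain, Eq.~(\ref{loss}) gives
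\[
\la D(\Pi\|\Pi')\ra=\chi(t_J)-\chi(t_J+t_1)\le e(t_*)\to0.
\]
Thus $\|\Pi-\Pi'\|\to0$ in probability. For a continuous homogeneous $F$ of $n$ variables,
\[
\sum_zF(R_{t_0},\dots,R_{t_{n-1}})=n\la F(\Pi)\ra,\qquad
\sum_zF(R_{t_1},\dots,R_{t_n})=n\la F(\Pi')\ra.
\]
These have the same limit, because $F$ is uniformly continuous on the simplex. This proves (c).

Section \ref{sec:seq} now gives $K\ge2\pi^2$. Together with Eq.~(\ref{upper}), this completes the proof of the main result.

\subsection{Results and discussions}

\emph{i) The phase diagram of the whole class.} The entropy production can be written as
\begin{equation}
\Delta S_{tot}=\frac{W}{T_h}+\left(\frac1{T_c}-\frac1{T_h}\right)Q_c+\Delta S.
\label{three}
\end{equation}
The three terms are negative for an engine, a refrigerator and an eraser, respectively. By definition, no machine has $\Delta S_{tot}<\Sigma(p,p')$. Conversely, every choice of $(W,Q_c,p')$ with $\Delta S_{tot}>\Sigma(p,p')$ is realized exactly.

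To see this, take a machine with output $p'$ and smaller entropy production. The heats $q_h,q_c$ that are still missing satisfy $q_h/T_h+q_c/T_c>0$. Add to the demon an independent two-state unit with local detailed balance. Let it give $q_h$ to the hot bath on an upward jump, and $q_c$ to the cold bath on a downward jump. This cycle has positive affinity, and hence positive circulation. Scaling its rates to give one net turn per unit time supplies the missing heats.

For a periodic tape, therefore, the whole region $\Delta S_{tot}>0$ is attained. Each single or combined function found in \cite{ran16b} can be performed arbitrarily close to reversibility, at any prescribed $p'$ with positive entries. With small jitter the boundary moves inward by $2\pi^2s^2+o(s^2)$.

\emph{ii) The largest excess over the Carnot limit.} The extracted work exceeds its Carnot value by
\[
W_{ex}=-W-\left(1-\frac{T_c}{T_h}\right)(-Q_h)=T_c(\Delta S-\Delta S_{tot}).
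\]
For a biased input with positive entries, the supremum over all machines and outputs is
\begin{equation}
\sup W_{ex}=T_c\left[\ln2-\cH(p)-2\pi^2s^2+o(s^2)\right].
\label{excess}
\end{equation}
The ring demon with unbiased output gives this value. Conversely, suppose that $W_{ex}\ge T_c[\ln2-\cH(p)-Ks^2]$ along a sequence $s\to0$. Then $\ln2-\cH(p'_s)+\Delta S_{tot}\le Ks^2$. Hence $p'_s\to(\frac12,\frac12)$, and Sec.~\ref{sec:converse} gives $K\ge2\pi^2$.

For comparison, take a periodic tape and let it approach the blank tape. Equation (\ref{barrier}) then limits the machine of \cite{ran16b} to $T_c\max_q q\ln[(1-q)/q]\approx0.278\,T_c$ per bit. The ring demon approaches $T_c\ln2\approx0.693\,T_c$.

\emph{iii) Erasure.} Let unbiased bits be reset with a fixed error probability $0<q<1/2$, using one bath at temperature $T$. The least work per bit is
\[
T\left[\ln2-\cH(1-q,q)+2\pi^2s^2+o(s^2)\right].
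\]
A machine that obeys Eq.~(\ref{barrier}) needs at least $T(\frac12-q)\ln[(1-q)/q]$, which diverges as $q\to0$.

\emph{iv) Finite jitter.} Equation (\ref{main}) is not uniform as $p'\to p$. We can solve the opposite order of limits for a tape that needs $r$ exponential steps, each of rate $r$, to advance by one bit. Here $s^2=1/r$, and at fixed $r$ and $p$ we find
\begin{equation}
\lim_{p'\to p}\frac{\Sigma(p,p')}{D(p\|p')}=s^2.
\label{weak}
\end{equation}

For the lower bound, let $R^{(j)}$ be the joint distribution after $j$ steps, and let $p^{(j)}$ be its bit marginal. Then $LR^{(j)}=r(R^{(j)}-R^{(j-1)})$. The entropy given to the baths in step $j$ is $1/r$ times the entropy flow rate in $R^{(j)}$. Since $\sigma(R^{(j)})\ge0$, it is at least
\[
\sum_z(R^{(j)}-R^{(j-1)})\ln R^{(j)}=D(R^{(j-1)}\|R^{(j)})+\cH(R^{(j-1)})-\cH(R^{(j)}).
\]
Sum over $j$ and use $\cH(R^{(r)})\le\cH(\mu)+\cH(p')$. This gives
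\begin{equation}
\Delta S_{tot}\ge\sum_{j=1}^rD(p^{(j-1)}\|p^{(j)}).
\label{erlang}
\end{equation}
If this sum is at most $D(p\|p')$, then all $p^{(j)}$ tend to $p$ as $p'\to p$. Expansion to second order and the Cauchy--Schwarz inequality bound the sum below by $(1-o(1))D(p\|p')/r$.

For the upper bound, write $\alpha_b=1+\varepsilon a_b$ with $a_0<0<a_1$ fixed. Then $D(p\|p')=\varepsilon^2|a_0a_1|/2+O(\varepsilon^3)$. Take a smooth positive density $G$ on a circle, with $a_0<-G'/G<a_1$, and put $\rho(y)=\varepsilon G(\varepsilon y)$. Equation (\ref{range}) holds for small $\varepsilon$, and expanding Eq.~(\ref{cost1}) gives
\[
\Sigma(p,p')\le\frac{\varepsilon^2}{2}\left[|a_0a_1|-(1-s^2)\int\frac{G'^2}{G}\right]+O(\varepsilon^3).
\]
Now
\[
|a_0a_1|-\int\frac{G'^2}{G}=\int G\left(-\frac{G'}{G}-a_0\right)\left(a_1+\frac{G'}{G}\right).
\]
This is arbitrarily small when $\ln G$ is a rounded zigzag with slopes close to $-a_0$ and $-a_1$. Equation (\ref{weak}) follows.

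For Poisson timing, $r=1$, Eq.~(\ref{erlang}) and a constant $\rho$ give $\Sigma(p,p')=D(p\|p')$ exactly. In that case, which is the setting of \cite{bar14}, breaking detailed balance brings no gain.

\section{Conclusions}

We have determined the best performance of autonomous one-bit Markov machines on periodic and nearly periodic tapes. For a periodic tape the generalized second law is the only restriction on the mean work and heats, and a demon made of two pointers on a one-way ring approaches it. Timing jitter imposes a cost of $2\pi^2s^2$ per bit to leading order, which no finite demon can avoid. Within one leading coefficient, this covers engines, refrigerators and erasers alike.

The lower bound holds with or without detailed balance. The optimal machines need broken time reversal symmetry, and their number of states and their rates grow as the optimum is approached. As in the original models, the cost of moving the tape is not counted. We have not found the optimum for a fixed number of states, the full crossover between Eqs.~(\ref{main}) and (\ref{weak}), or the corresponding limit for quantum demons.

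\begin{thebibliography}{99}
\bibitem{max71} J. C. Maxwell, \emph{Theory of Heat} (Longmans, London, 1871).
\bibitem{szi29} L. Szilard, Z. Phys. {\bf 53}, 840 (1929).
\bibitem{lan61} R. Landauer, IBM J. Res. Dev. {\bf 5}, 183 (1961).
\bibitem{man12} D. Mandal and C. Jarzynski, Proc. Natl. Acad. Sci. USA {\bf 109}, 11641 (2012).
\bibitem{ran16a} S. Rana and A. M. Jayannavar, arXiv:1603.01129 (2016).
\bibitem{ran16b} S. Rana and A. M. Jayannavar, \emph{Second law, Landauer's Principle and Autonomous information machine}, arXiv:1611.01993 (2016).
\bibitem{shi16} N. Shiraishi, K. Saito and H. Tasaki, Phys. Rev. Lett. {\bf 117}, 190601 (2016).
\bibitem{spi12} R. E. Spinney and I. J. Ford, Phys. Rev. Lett. {\bf 108}, 170603 (2012).
\bibitem{lee13} H. K. Lee, C. Kwon and H. Park, Phys. Rev. Lett. {\bf 110}, 050602 (2013).
\bibitem{cov06} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed. (Wiley, 2006).
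\bibitem{kol17} A. Kolchinsky and D. H. Wolpert, J. Stat. Mech. 083202 (2017).
\bibitem{par64} K. R. Parthasarathy and S. R. S. Varadhan, Theory Probab. Appl. {\bf 9}, 65 (1964).
\bibitem{hub74} P. J. Huber, Ann. Statist. {\bf 2}, 1029 (1974).
\bibitem{man13} D. Mandal, H. T. Quan and C. Jarzynski, Phys. Rev. Lett. {\bf 111}, 030602 (2013).
\bibitem{shi19} N. Shiraishi and K. Saito, Phys. Rev. Lett. {\bf 123}, 110603 (2019).
\bibitem{che26} W. Chen, M. Chen and Y.-H. Ma, arXiv:2604.15953 (2026).
\bibitem{boy17} A. B. Boyd, D. Mandal and J. P. Crutchfield, J. Stat. Phys. {\bf 167}, 1555 (2017).
\bibitem{hor13} J. M. Horowitz, T. Sagawa and J. M. R. Parrondo, Phys. Rev. Lett. {\bf 111}, 010602 (2013).
\bibitem{sto19} E. Stopnitzky, S. Still, T. E. Ouldridge and L. Altenberg, Phys. Rev. E {\bf 99}, 042115 (2019).
\bibitem{mal15} A. S. L. Malabarba, A. J. Short and P. Kammerlander, New J. Phys. {\bf 17}, 045027 (2015).
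\bibitem{mer26} N. Merhav, arXiv:2611.33984 (2026).
\bibitem{ray20} K. J. Ray, G. W. Wimsatt, A. B. Boyd and J. P. Crutchfield, arXiv:2010.01152 (2020).
\bibitem{boy21} A. B. Boyd \emph{et al.}, \emph{Time Symmetries of Memory Determine Thermodynamic Efficiency}, arXiv:2104.12072 (2021).
\bibitem{bar14} A. C. Barato and U. Seifert, Phys. Rev. E {\bf 90}, 042150 (2014).
\bibitem{tri26} L. Trigal and G. Manzano, arXiv:2610.32683 (2026).
\bibitem{xue23} J. Xuereb \emph{et al.}, \emph{The Impact of Imperfect Timekeeping on Quantum Control}, arXiv:2301.10767 (2023).
\bibitem{gol97} L. Goldstein and G. Reinert, Ann. Appl. Probab. {\bf 7}, 935 (1997).
\bibitem{lie18} M. Liero, A. Mielke and G. Savar\'e, Invent. Math. {\bf 211}, 969 (2018).
\end{thebibliography}

\end{document}
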